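\documentclass[11pt]{article}
\usepackage[margin=1in, a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}

\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\MinQuadKKT}{\mathsf{MinQuadKKT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\huge Hardness of Two-Team Polymatrix Games\\[1mm] without a Copy Gadget}\\[8mm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
\noindent\small
{\bf Abstract.}~
In a two-team polymatrix game, teammates play coordination games and opponents play zero-sum games. Hollender, Maystre and Nagarajan proved that finding an approximate Nash equilibrium of such a game is $\CLS$-hard, even with two actions per player and no edges inside one of the teams. The existing proofs duplicate the variables of a quadratic program and then have to show that the copies agree at equilibrium. We give a proof, from the same starting problem, in which the copies need not agree. In our game the gains from three deviations add up \emph{exactly} to a directional derivative of the quadratic objective at the midpoint of the copies. This identity replaces the copy gadget, its parameters and its error analysis. It also gives a proof in a few lines of the later hardness result for two players facing a single adversary.
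\end{quote}

\section{Introduction}

A polymatrix game places a two-player game on each edge of a graph. If all edges are zero-sum, a Nash equilibrium can be found in polynomial time~\cite{DP09}. Cai and Daskalakis~\cite{CD11} considered players who form teams, with coordination games inside each team and zero-sum games across teams, and proved $\PPAD$-hardness for three teams. For two teams, Hollender, Maystre and Nagarajan~\cite{HMN25} proved hardness for $\CLS$, a class that was introduced in~\cite{DP11} and equals $\PPAD\cap\PLS$~\cite{FGHS22}. Their theorem holds even if the second team consists of \emph{independent adversaries}, who do not interact with each other.

\paragraph{The Obstacle of Square Terms:}
The source of hardness is the theorem of Fearnley, Goldberg, Hollender and Savani~\cite{FGHS25} that finding a Karush--Kuhn--Tucker (KKT) point of a quadratic polynomial over a box is $\CLS$-complete. Their polynomials contain squares $x_i^2$, while a payoff is affine in each player's strategy. The natural remedy is to write $x_i^2$ as a product of two copies of $x_i$, owned by different players. The difficulty is that these players may prefer to choose different values.

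\paragraph{Copy Gadgets:}
In~\cite{HMN25}, a heavily weighted adversary ties one copy to a slightly shrunken image of the other. The analysis shows in turn that the adversary's variable is interior, that the copies are close, that one copy is interior, and that its partial derivative is passed to the other copy with small error. A second reduction turns the resulting minmax problem into a game. Anagnostides, Panageas, Sandholm and Yan~\cite{APSY25} gave another proof, with three players and many actions, starting from the simplex version of the KKT problem~\cite{GH24}. They use a penalty of order $1/\eps$ and an extra action for the adversary. One lemma shows that the copies are close, and another that the adversary mostly plays the extra action. In both proofs the main effort goes into making the copies agree and controlling the side effects. It is therefore natural to ask:
\begin{center}
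\emph{Does the reduction need the two copies to agree at all?}
\end{center}

\subsection{Our Contributions}

We show that it does not, and obtain a short proof of the main theorem of~\cite{HMN25}.

\begin{theorem}[Informal]\label{thm:informal}
Computing an approximate Nash equilibrium is $\CLS$-hard in two-team zero-sum polymatrix games with independent adversaries and two actions per player.
\end{theorem}

Given $Q(x)=x^\top Cx+b^\top x$ with $C$ symmetric, we let one team choose $u,v\in[0,1]^n$ to minimize, and the adversaries choose $y\in[-1,1]^n$ to maximize,
\begin{equation}\label{eq:M}
M(u,v,y)\coloneqq 2u^\top Cv+b^\top(u+v)+y^\top C(u-v).
\end{equation}
Fix any $z\in[0,1]^n$ and consider the deviations $u\to z$, $v\to z$ and $y\to u-v$. Their gains sum to $2(x-z)^\top\nabla Q(x)$, where $x=(u+v)/2$. At an equilibrium no gain is positive, so $x$ is a KKT point of $Q$. The same identity applies unchanged to approximate equilibria, after which a standard rounding step finishes the proof.

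The only external result used for Theorem~\ref{thm:informal} is that of~\cite{FGHS25}, which is also the starting point of~\cite{HMN25}. We recover the consequence for bilinear minmax optimization drawn in~\cite{HMN25}, and in Section~\ref{sec:single} we apply the identity to reprove the three-player theorem of~\cite{APSY25}. The $\CLS$-membership result and the algorithm of~\cite{HMN25} are separate statements, which we do not revisit.

\paragraph{What is borrowed and what is new.}
Duplicating the variables and paying an adversary for the difference of the copies is the idea of~\cite{HMN25}, and \eqref{eq:M} is close in form to the payoff in~\cite{APSY25}. Rounding by one projected gradient step is a textbook argument (see, e.g.,~\cite{WR22}). To our knowledge, the new ingredients are to couple the adversaries through the matrix $C$ itself, to test them with the deviation $u-v$, and to read the solution off the midpoint through an exact identity.

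\subsection{Other Related Work}

\paragraph{Interacting adversaries.}
With edges inside both teams, the problem is now known to be $\PPAD$-complete, by work of Bernasconi, Castiglioni, Celli and Hollender~\cite{BCCH26} and of Anagnostides, Panageas, Sandholm and Yan~\cite{APSY26}. These results do not cover independent adversaries. Both reductions use copy gadgets to obtain multilinear payoffs.

\paragraph{No adversaries.}
Anagnostides, Panageas and Yan~\cite{APY26} recently proved $\CLS$-hardness with coordination edges alone. This is stronger than Theorem~\ref{thm:informal}, and the proof is correspondingly more involved. It also starts from~\cite{FGHS25}, and combines a two-copy simulation with the $\PLS$-completeness of local max-cut~\cite{SY91} in a two-way decoding argument. We make no use of it.

\section{Preliminaries}

All input numbers, including approximation parameters, are rationals written in binary.

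\subsection{Polymatrix games}

The players of a polymatrix game are the vertices of a graph, and each has finitely many actions. An edge $\{i,j\}$ carries payoff matrices $A^{i,j}$ and $A^{j,i}$. Under a profile $p$ of mixed strategies, player $i$ receives $\sum_j p_i^\top A^{i,j}p_j$, where $j$ ranges over her neighbors. The profile is a \emph{$\delta$-approximate Nash equilibrium} if no player gains more than $\delta$ by changing only her own strategy.

\begin{definition}[\cite{HMN25}]\label{def:game}
A polymatrix game is \emph{two-team zero-sum} if its players are partitioned into teams $X$ and $Y$ so that $A^{i,j}=(A^{j,i})^\top$ on edges inside a team and $A^{i,j}=-(A^{j,i})^\top$ on edges between the teams. It has \emph{independent adversaries} if no edge lies inside $Y$.
\end{definition}

\subsection{KKT Points of Quadratic Programs}

\begin{definition}
A point $z\in[0,1]^n$ is an \emph{$\eps$-approximate KKT point} of a differentiable function $f$ if, for all $i\in[n]$,
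\[
z_i>0\implies \partial_i f(z)\le\eps
\qquad\text{and}\qquad
z_i<1\implies \partial_i f(z)\ge-\eps .
\]
\end{definition}

In the problem $\MinQuadKKT$ we are given a symmetric $n\times n$ matrix $C$, a vector $b$ and $\eps>0$, and must find an $\eps$-approximate KKT point of $Q(x)=x^\top Cx+b^\top x$. Note that $\nabla Q(x)=2Cx+b$.

\begin{theorem}[{\cite[main theorem and Lemma~A.1]{FGHS25}}]\label{thm:qp}
$\MinQuadKKT$ is $\CLS$-hard.
\end{theorem}

\subsection{From bilinear objectives to two-team games}\label{sec:dictionary}

We specify games in the following standard way. Actions are numbers or vectors, and no edge lies inside $Y$. Each edge carries a \emph{term} that is affine in the action of each endpoint. An endpoint in $X$ pays this term, and an endpoint in $Y$ receives it. Such a game satisfies Definition~\ref{def:game}.

Players randomize independently, so the expectation of a term is its value at the mean actions. We therefore represent a mixed strategy by its mean, which can be any point in the convex hull of the player's actions. A deviation affects only the terms on the deviator's edges. Hence, if $M$ is the sum of all terms, \emph{a deviator in $X$ gains the decrease in $M$, and a deviator in $Y$ gains the increase in $M$}.

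\section{\texorpdfstring{$\CLS$}{CLS}-hardness with Independent Adversaries}

We now prove the theorem in its precise form.

\begin{theorem}[Precise formulation of Theorem~\ref{thm:informal}]\label{thm:main}
Finding a $\delta$-approximate Nash equilibrium of a two-team zero-sum polymatrix game with independent adversaries is $\CLS$-hard for $\delta$ inverse exponential in the size of the game. This holds even if every player has two actions and all matrix entries lie in $[-1,1]$.
\end{theorem}

Let $(C,b,\eps)$ be an instance of $\MinQuadKKT$. Multiplying $C$, $b$ and $\eps$ by the same positive number preserves the solutions, so we assume that $\sum_{i,j}|C_{ij}|+\sum_i|b_i|\le 1/2$.

\paragraph{The game.}
Team $X$ has players $u_1,\dots,u_n,v_1,\dots,v_n$ with actions $\{0,1\}$. Team $Y$ has players $y_1,\dots,y_n$ with actions $\{-1,1\}$. For all $i,j\in[n]$, the edges $\{u_i,v_j\}$, $\{u_i,y_j\}$ and $\{v_i,y_j\}$ carry the respective terms
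\[
2C_{ij}u_iv_j,\qquad u_i\,(b_i/n+C_{ij}y_j),\qquad v_i\,(b_i/n-C_{ij}y_j).
\]
These terms take values in $[-1,1]$, and their sum is the polynomial $M$ of \eqref{eq:M}. Set $\delta\coloneqq\eps^2/(6n)$. The game and $\delta$ are computable in polynomial time. After padding with $O(\log(1/\delta))$ isolated players if necessary, $\delta\ge2^{-N}$, where $N$ is the size of the game.

Let $(u,v,y)$ be any $\delta$-approximate Nash equilibrium, and let $x\coloneqq(u+v)/2$. We first show that $x$ is almost stationary for $Q$, and then round it.

\subsection{Step I: from an equilibrium to its midpoint}

\begin{claim}\label{clm:midpoint}
For every $z\in[0,1]^n$ we have $(x-z)^\top\nabla Q(x)\le 3n\delta/2$.
\end{claim}

\begin{proof}
Consider the deviations $u\to z$, $v\to z$ and $y\to u-v$. The last one is feasible because $u-v\in[-1,1]^n$. By \eqref{eq:M} and the symmetry of $C$, their gains are
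\begin{align*}
G_u&\coloneqq M(u,v,y)-M(z,v,y)=(u-z)^\top(2Cv+b+Cy),\\
G_v&\coloneqq M(u,v,y)-M(u,z,y)=(v-z)^\top(2Cu+b-Cy),\\
G_y&\coloneqq M(u,v,u-v)-M(u,v,y)=(u-v)^\top C(u-v-y).
\end{align*}
Since $M$ is affine in each of the vectors $u$, $v$ and $y$, each line is the sum of the gains of $n$ single-player deviations, and so is at most $n\delta$. When we add the lines, $y$ cancels:
\begin{equation}\label{eq:identity}
\begin{aligned}
G_u+G_v+G_y&=\underbrace{4u^\top Cv+(u-v)^\top C(u-v)}_{=\,(u+v)^\top C(u+v)\,=\,4x^\top Cx}-\,4z^\top Cx+2b^\top(x-z)\\
&=2(x-z)^\top\nabla Q(x).
\end{aligned}
\end{equation}
Hence $2(x-z)^\top\nabla Q(x)\le3n\delta$.
\end{proof}

\subsection{Step II: from the midpoint to a KKT point}

Let $g\coloneqq\nabla Q(x)$. The reduction outputs the point $z$ with $z_i\coloneqq\min\{1,\max\{0,x_i-g_i\}\}$. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:qp} and the next claim.

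\begin{claim}
The point $z$ is an $\eps$-approximate KKT point of $Q$.
\end{claim}

\begin{proof}
Let $d\coloneqq x-z$. The definition of $z_i$ gives
\begin{equation}\label{eq:clip}
z_i>0\implies g_i\le d_i
\qquad\text{and}\qquad
z_i<1\implies g_i\ge d_i .
\end{equation}
If $d_i<0$ then $z_i>0$, and if $d_i>0$ then $z_i<1$, so \eqref{eq:clip} yields $d_i^2\le d_ig_i$ for every $i$. By Claim~\ref{clm:midpoint}, $\sum_i d_i^2\le d^\top g\le 3n\delta/2=\eps^2/4$. Thus $|d_i|\le\eps/2$ for every $i$, and by our normalization also $|\partial_iQ(z)-g_i|=|(2Cd)_i|\le\eps/2$. Substituting these two bounds into \eqref{eq:clip} proves the claim.
\end{proof}

\paragraph{The copies really can disagree.}
Take $n=1$ and, up to scaling, $Q(x)=x^2-x$. Then $M(u,0,1)=M(1,v,1)=0$ for all $u$ and $v$, and $M(1,0,y)=y-1$. So $(u,v,y)=(1,0,1)$ is an exact equilibrium in which the copies are as far apart as possible. Neither copy is a KKT point of $Q$, but their midpoint is.

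\paragraph{Consequence for minmax optimization.}
Let $f(u,v,w)\coloneqq M(u,v,2w-\mathbf 1)$ on $[0,1]^{3n}$. This polynomial is multilinear, has degree at most two, and is affine in $w$. In a $\delta$-approximate KKT point of $\min_{u,v}\max_w f$, the pair $(u,v)$ is by definition $\delta$-approximately KKT for $f(\cdot,\cdot,w)$, and so is $w$ for $-f(u,v,\cdot)$. Such a point gives a $\delta$-approximate Nash equilibrium of our game, because $f$ is affine in each variable and each variable ranges over an interval of length one. Finding it is therefore $\CLS$-hard, as first shown in~\cite{HMN25}.

\section{\texorpdfstring{$\CLS$}{CLS}-hardness with a Single Adversary}\label{sec:single}

Identity~\eqref{eq:identity} holds for all $u,v,y,z\in\mathbb R^n$. It can therefore be used on other domains, provided that the adversary can play $u-v$. On the probability simplex $\Delta_n$, the starting point is the following result of Ghosh and Hollender on symmetric equilibria of common-payoff games, which is also the one used in~\cite{APSY25}.

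\begin{theorem}[\cite{GH24}]\label{thm:simplex}
Given a symmetric $n\times n$ matrix $B$ and $\eps>0$, it is $\CLS$-hard to find $x\in\Delta_n$ such that $(z-x)^\top Bx\le\eps$ for all $z\in\Delta_n$.
\end{theorem}

\begin{theorem}[first proved in~\cite{APSY25}]
Given $\eps>0$ and a two-team zero-sum polymatrix game with $|X|=2$ and $|Y|=1$, it is $\CLS$-hard to find an $\eps$-approximate Nash equilibrium.
\end{theorem}

\begin{proof}
Given $(B,\eps)$, put $C\coloneqq-B$ and $b\coloneqq0$. The teammates $u$ and $v$ have the unit vectors $e_1,\dots,e_n$ as actions, and the adversary $y$ has the actions $\pm2e_1,\dots,\pm2e_n$. The three edges carry the terms $2u^\top Cv$, $y^\top Cu$ and $-y^\top Cv$, whose sum is $M$. Let $(u,v,y)$ be an $\eps$-approximate Nash equilibrium, let $x\coloneqq(u+v)/2$, and let $z\in\Delta_n$. The adversary can deviate to $u-v$ because $\|u-v\|_1\le2$. Thus $G_u,G_v,G_y\le\eps$, and \eqref{eq:identity} gives $4(z-x)^\top Bx\le3\eps$. So $x$ solves the problem of Theorem~\ref{thm:simplex}.
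\end{proof}

\section{Open Problems}

We close with two questions.
\begin{itemize}
\item All the proofs of Theorem~\ref{thm:informal} discussed here, including ours, rest on~\cite{FGHS25}. Can adversaries be used to give a short reduction directly from the circuit problems of~\cite{FGHS22}?
\item Can an identity such as \eqref{eq:identity} shorten the hardness proof of~\cite{APY26}, where no adversary is available?
\end{itemize}

\end{document}
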